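# Rotating black holes in three-dimensional Hořava gravity with generic couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary, circularly symmetric black holes in infrared three-dimensional Hořava gravity when the scalar mode has a finite speed. For a negative cosmological constant and any Lifshitz exponent $z>1$, we determine all asymptotically Lifshitz solutions with a universal horizon. There is exactly one for each angular momentum and spin-0 horizon radius obeying a BTZ-like bound, and none otherwise. We also find the exact range of couplings that admits asymptotically flat black holes, and show that these never have a universal horizon. The same range admits asymptotically de Sitter black holes. With de Sitter asymptotics, the outermost universal horizon is always cosmological. All results are proved analytically.

## I. Introduction

The Bañados-Teitelboim-Zanelli (BTZ) solution [1] is useful largely because it is completely under control: it has two parameters, and one inequality decides whether it is a black hole. One would like the same control in Hořava gravity [2,3], which has a preferred foliation and, in three dimensions, one propagating scalar [4].

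Three kinds of horizon matter in this theory. Light is trapped by the Killing horizon, the scalar by the spin-0 horizon, and signals of any speed by the universal horizon [5,6].

Sotiriou, Vega and Vernieri [7] found the general stationary, circularly symmetric solution when the coupling $\eta$ of the acceleration term vanishes, and showed that anti-de Sitter asymptotics require this choice. For $\eta=0$, however, the scalar is infinitely fast and is expected to be strongly coupled. They left $\eta\neq0$ open, suggesting that black holes with flat or de Sitter (dS) asymptotics might persist there.

For $\eta\neq0$, Lifshitz spacetime replaces anti-de Sitter space as the vacuum [8]. Exact solutions are known for vanishing shift, special ansätze or special couplings [9,10]. Nonrotating Lifshitz black holes with universal horizons have been constructed numerically, for $z=2$ by Basu et al. [11] and for $z=2,\dots,8$ by Cheyne and Mattingly [12], with tuned kinetic couplings (see also Refs. [13,14]). To our knowledge there is no existence or uniqueness proof for these solutions, and no rotating counterpart is known.

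In this paper we prove existence and uniqueness with rotation, for every real $z>1$ and without tuning, and we find the sharp bound on the angular momentum. We then answer the question of Ref. [7] about flat and dS asymptotics. We shoot from the spin-0 horizon, as is done numerically in Refs. [11,15]. The new ingredients are an identity that controls the solution on both sides of that horizon, Eq. (13), and a monotonicity estimate given in Appendix A.

We use a mostly-minus signature. As in Ref. [7], a Killing horizon suffices for the name black hole, and we say explicitly when a universal horizon is also required.

## II. Infrared Hořava gravity

The action is [4]

$$
S=\frac{1}{16\pi G_H}\int dT\,d^2x\,N\sqrt g\left[K_{ij}K^{ij}-\lambda K^2+\xi\left({}^{(2)}R-2\Lambda\right)+\eta\,\nabla_i\ln N\,\nabla^i\ln N\right]. \tag{1}
$$

It is equivalent to Einstein-aether theory with the aether restricted to the form $u=N\,dT$ [16]. Throughout we assume

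$$
\xi>0,\qquad\lambda>1,\qquad\eta>0. \tag{2}
$$

This is the ghost-free, stable region adjacent to general relativity. The squared speed of the scalar is $c_s^2=\xi^2(\lambda-1)/[\eta(2\lambda-1)]$.

## III. Reduced action

In the preferred foliation, a stationary, circularly symmetric configuration can be written as

$$
ds^2=N^2dT^2-\left(\frac{nr}{N}\,d\tau+w\,dT\right)^2-r^2(d\phi+\Omega\,dT)^2, \tag{3}
$$

with all functions depending on the radial coordinate $\tau$. A dot denotes $d/d\tau$. We define

$$
\sigma=\ln r,\quad p=\dot\sigma,\quad X=\sqrt\eta\,N,\quad Y=\sqrt{\lambda-1}\,w,\quad a=\frac\xi\eta,\quad b=\frac{\lambda}{\lambda-1}>1. \tag{4}
$$

Up to sign, the orthonormal components of $K_{ij}$ are $\dot w/(nr)$ and $wp/(nr)$ on the diagonal, and $\dot\Omega/(2n)$ off it. After an integration by parts, the Lagrangian is

$$
\begin{gathered}
L=\frac1n\left(E_X-E_Y+\tfrac12r^2\dot\Omega^2\right)-2\xi\Lambda nr^2,\\
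E_X=\dot X^2+2apX\dot X,\qquad E_Y=\dot Y^2+2bpY\dot Y+p^2Y^2 .
\end{gathered}\tag{5}
$$

No field equation is lost in this reduction. On fields independent of $T$ and $\phi$, the full Euler-Lagrange expressions equal the reduced ones. The omitted component $g_{\tau\phi}$ is restored by a $\tau$-dependent shift of $\phi$, which drops out of $L$, so its equation is an identity.

After varying we set $n=1$. The $\Omega$ equation gives $r^2\dot\Omega=\mathcal J$, where $\mathcal J$ is the angular momentum parameter of Ref. [7]. The $X$ and $Y$ equations are

$$
\ddot X=-a\dot pX,\qquad\ddot Y=(p^2-b\dot p)Y. \tag{6}
$$

With their help, the $n$ and $\sigma$ equations become

$$
E_X-E_Y=U,\qquad D\dot p=M-W, \tag{7}
$$

where

$$
\begin{aligned}
D&=a^2X^2-(b^2-1)Y^2, & M&=a\dot X^2-b\dot Y^2-2pY\dot Y-bp^2Y^2,\\
U&=-2\xi\Lambda r^2-\frac{\mathcal J^2}{2r^2}, & W&=-2\xi\Lambda r^2+\frac{\mathcal J^2}{2r^2}.
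\end{aligned}\tag{8}
$$

Eliminating $\Lambda$ gives

$$
D\dot p=(a-1)\dot X^2-2apX\dot X-(b-1)(\dot Y-pY)^2-\frac{\mathcal J^2}{r^2}. \tag{9}
$$

Equations (7) can also be written as $\dot S_1=W$ and $\dot S_2=U$, with

$$
S_1=aX\dot X-bY\dot Y-pY^2,\qquad S_2=X\dot X-Y\dot Y+p(aX^2-bY^2). \tag{10}
$$

To locate the horizons, set $dx=r\,d\tau$, $d\bar t=dT+dx/[N(N+w)]$ and $d\psi+\Omega\,d\bar t=d\phi+\Omega\,dT$. Then

$$
ds^2=(N^2-w^2)\,d\bar t^{\,2}-2\,d\bar t\,dx-r^2(d\psi+\Omega\,d\bar t)^2,\qquad u=N\,d\bar t-\frac{dx}{N+w}. \tag{11}
$$

Killing horizons lie at $w^2=N^2$ and universal horizons at $N=0$. Spin-0 horizons lie at $w^2=c_s^2N^2$, which is $D=0$.

We consider only regular solutions, meaning that $N$, $w$ and $\sigma$ are smooth and that $N$ and $w$ have no common zero. As in the ansatz of Ref. [7], we take $r$ to be a good coordinate, so $p=dr/dx>0$. We identify solutions related by a rescaling of $T$, a constant shift of $\Omega$, or a change of sign of $N$ or $w$.

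## IV. Spin-0 horizon

### A. An identity

Let $\mathcal U=E_X-E_Y$ and $\mathcal W=M-D\dot p$. Equations (6) alone give $\dot M=-\dot p\dot D-2pE_Y$ and

$$
\dot{\mathcal U}=2p\mathcal W,\qquad\dot{\mathcal W}=2p\,\mathcal U-\left(D\ddot p+2\dot D\dot p+2pE_X\right). \tag{12}
$$

Since $\dot U=2pW$ and $\dot W=2pU$, the bracket vanishes on every solution. Hence

$$
\frac{d}{d\tau}\left(D^2\dot p\right)=-2pDE_X . \tag{13}
$$

Conversely, if Eqs. (6) hold and the bracket vanishes, then Eqs. (7) hold everywhere once they hold at one point.

The identity has a consequence that we shall use repeatedly. *Suppose that at some radius*

$$
D>0,\qquad\dot p<0,\qquad-apX<\dot X\le0 . \tag{14}
$$

*Then (14) holds at all smaller radii, and $p$, $X$ and $|\dot X|$ increase inward. In particular, there is no spin-0 or universal horizon further in.*

Indeed, while (14) holds we have $E_X\le0$. So $D^2\dot p$ becomes more negative inward, and neither $D$ nor $\dot p$ can vanish. Next, $\ddot X>0$, so $\dot X$ becomes more negative inward. Finally, $\dot X+apX$ has derivative $ap\dot X\le0$, so it stays positive.

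### B. Local solutions

Let a prime denote $d/d\sigma$, and introduce

$$
\mu=\frac{X'}X,\quad\nu=-\frac{Y'}Y,\quad P=-\frac{p'}p,\quad v=\frac YX,\quad\theta=\frac{b^2-1}{a^2}\,v^2,\quad h=pX. \tag{15}
$$

Then $D=a^2X^2(1-\theta)$ and $w^2/N^2=c_s^2\theta$. Equations (6) and (13) become

$$
\begin{aligned}
\mu'&=-\mu^2+P(\mu+a),\\
\nu'&=\nu^2-1-P(b-\nu),\\
\theta'&=-2(\mu+\nu)\theta,\\
\tfrac12(1-\theta)P'&=\mu(\mu+2a)/a^2-2(\mu+\theta\nu)P+(1-\theta)P^2 .
\end{aligned}\tag{16}
$$

Equations (7) and (9) become

$$
\begin{aligned}
U/h^2&=\mu^2+2a\mu+v^2(2b\nu-\nu^2-1),\\
W/h^2&=a\mu^2-v^2(b\nu^2-2\nu+b)+a^2(1-\theta)P,
\end{aligned}\tag{17}
$$

$$
(1-\theta)P=\frac{\mu[2a-(a-1)\mu]}{a^2}+\frac{\theta(1+\nu)^2}{b+1}+\frac{\mathcal J^2}{a^2r^2h^2}. \tag{18}
$$

A subscript $s$ denotes values at a spin-0 horizon, $\theta=1$. If $\mu_s+\nu_s\neq0$, regularity requires $P$ to equal

$$
P_0=\frac{\mu(\mu+2a)}{2a^2(\mu+\nu)} \tag{19}
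$$

there. Take $t=1-\theta$ as the independent variable and put $Q=P-P_0$. The system takes the form

$$
\frac{d}{dt}(\mu,\nu,\sigma)=\mathcal F,\qquad t\frac{dQ}{dt}=-2Q+t\,\mathcal G,
$$

with $\mathcal F$ and $\mathcal G$ analytic in $(t,\mu,\nu,Q)$. Its regular solutions are the fixed points of

$$
(\mu,\nu,\sigma)=(\mu_s,\nu_s,\sigma_s)+\int_0^t\mathcal F\,d\tilde t,\qquad Q=t^{-2}\int_0^t\tilde t^{\,2}\mathcal G\,d\tilde t .
$$

This map is a contraction for small real or complex $t$ (compare Ref. [17]). So the data $(\mu_s,\nu_s,\sigma_s)$ determine exactly one regular solution of Eqs. (16), analytic in $\sigma$ and in the data. It solves the field equations provided Eqs. (17) hold at the horizon.

## V. Black hole solution with Lifshitz asymptotics

### A. The solution

In this section $\Lambda<0$ and $\eta<\xi$, so $a>1$. The Lifshitz vacuum [8] has $N=(r/\ell)^z$, $pN=r/\ell$ and $w=0$, where

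$$
z=\frac{a}{a-1}=\frac{\xi}{\xi-\eta},\qquad\ell^2=\frac{z(z+1)}{2|\Lambda|}. \tag{20}
$$

We call a solution asymptotically Lifshitz if $\mu\to z$, $P\to z-1$ and $w/N\to0$ as $r\to\infty$. Consider such solutions with a universal horizon, in the region from the outermost one, $r_u$, to infinity. Our main result is the following.

*Every such solution has a single spin-0 horizon, whose radius obeys*

$$
r_s^4>\frac{(2z-1)\,\mathcal J^2}{4\xi|\Lambda|}. \tag{21}
$$

*Conversely, for every $\mathcal J$ and $r_s$ obeying (21) there is exactly one such solution. It is analytic for $r\ge r_u$, its lapse has a simple zero at $r_u$, and it has exactly one Killing horizon in this region, which is nondegenerate. At large $r$,*

$$
N=(r/\ell)^z\left[1+O(r^{-2})\right],\quad pN=(r/\ell)\left[1+O(r^{-2})\right],\quad w=O(r^{-1}),\quad r\Omega/N\to0 . \tag{22}
$$

The family therefore has two parameters and no independent aether charge. For $\xi=1$ and $z\to1$, the limiting radius in (21) is that of the extremal BTZ black hole. The rest of this section and Appendix A contain the proof.

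### B. Horizon data

We look for data with $\mu_s\ge0$ and $1\le\nu_s\le b$. On this interval, $2b\nu-\nu^2-1$ and $b\nu^2-2\nu+b$ are increasing, and both are at least $2(b-1)$. The first of Eqs. (17) then requires $U>0$ at $r_s$, so $k:=W/U\ge1$ there. The ratio of the two equations gives

$$
(a-k)\mu_s^2-2ak\mu_s=\frac{a^2}{b^2-1}\left[k(2b\nu_s-\nu_s^2-1)+b\nu_s^2-2\nu_s+b\right]. \tag{23}
$$

The right side is positive. A root $\mu_s\ge0$ thus exists precisely when $W<aU$, which is the bound (21).

The root is then unique, increases with $\nu_s$, and satisfies $\mu_s>2ak/(a-k)\ge2z$. The first of Eqs. (17) fixes $h_s>0$, which decreases with $\nu_s$. For given $r_s$ and $\mathcal J$, only $\nu_s$ remains free.

### C. Exterior and asymptotics

For $\sigma>\sigma_s$, and for as long as $0\le\nu\le b$, we claim that

$$
0<\theta<1,\qquad\mu>z,\qquad0<P<\frac{\mu^2}{\mu+a}. \tag{24}
$$

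The last inequality says that $\mu'<0$, and it implies $P<\mu$.

The inequality $\mu_s>2z$ is equivalent to $\mu_s+2a<a\mu_s$. Hence $(\mu_s+2a)(\mu_s+a)<a^2\mu_s^2$, and Eq. (19) shows that (24) holds just outside the horizon. The $\theta$ equation preserves $0<\theta<1$. There are three other ways in which (24) could first fail.

1. If $\mu=z$, Eq. (18) gives $P>z-1=z^2/(z+a)$, so the upper bound on $P$ would have failed earlier.
2. If $P=0$, then $P'>0$, so this value cannot be reached from above.
3. If $P=\mu^2/(\mu+a)$ with $\mu>z$, then $\mu'=0$ and
$$
\tfrac12(1-\theta)P'\le\frac{\mu(\mu+2a)}{a^2}-2\mu P+P^2=\mu(\mu+2a)\left[\frac1{a^2}-\frac{\mu^2}{(\mu+a)^2}\right]<0,
$$
so this value cannot be reached from below.

This proves (24). All variables are bounded and $\theta$ decreases, so the solution continues for as long as $0\le\nu\le b$.

Whenever $P>0$, we have

$$
\nu'<0\ \text{ at }\ \nu=\pm1,\qquad\nu'>0\ \text{ at }\ \nu=b . \tag{25}
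$$

A solution that reaches an edge of the strip $1\le\nu\le b$ therefore leaves it transversally. The values of $\nu_s$ that exit through $\nu=1$, and those that exit through $\nu=b$, form disjoint, relatively open subsets of $[1,b]$. They contain $1$ and $b$, respectively. Since $[1,b]$ is connected, some $\nu_s$ belongs to neither. Its solution exists, with $1<\nu<b$, for all $\sigma\ge\sigma_s$.

For this solution, $w=O(r^{-1})$, $\theta=O(r^{-2z-2})$, and $h'=(\mu-P)h>0$. The last two terms of Eq. (18) are thus $O(r^{-2})$. Eliminating $P$ from the $\mu$ equation gives

$$
\mu'=-\frac{a-1}{a^2}\,\mu(\mu+2a)(\mu-z)+O(r^{-2}).
$$

The coefficient of $-(\mu-z)$ exceeds $z+1>2$. Hence $\mu-z$ and $P-(z-1)$ are $O(r^{-2})$. Together with Eqs. (17) and $\Omega'=\mathcal J/(r^2p)=O(r^{z-3})$, this yields (22).

### D. Killing and universal horizons

We now follow the same solution inward, taking $Y>0$. Just inside $r_s$,

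$$
D<0,\qquad\dot p<0,\qquad\dot X>0,\qquad1<\nu<b .
$$

These conditions persist as long as $X>0$. While they hold, $X$ decreases inward and $p$ and $Y$ increase inward, so $D$ becomes more negative. By Eq. (13), $D^2\dot p$ also becomes more negative. By (25), $\nu$ cannot leave the strip in the inward direction. Finally, Eqs. (7) give

$$
a\dot X^2=D\dot p+W+p^2Y^2(b\nu^2-2\nu+b)>2(b-1)p^2Y^2 , \tag{26}
$$

so $\dot X$ is bounded below by a positive constant. The interior region with $X>0$ therefore has finite length in $\tau$.

No singularity can occur in this region. Since $\ddot X>0$, we have $\dot X\le\dot X_s$, and (26) bounds $pY$ from above. As $p$ and $Y$ are each bounded away from zero, $p$, $Y$, $\dot Y$ and $\sigma$ are all bounded. Moreover, $|D|$ grows inward.

The solution thus extends analytically to a radius $r_u>0$, and a little beyond it, at which $X=0$, $\dot X>0$ and $Y>0$. By Eq. (11), this is a regular universal horizon.

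Between $r_u$ and infinity, $w/N$ falls from $\infty$ to $0$ with strictly negative derivative. This gives exactly one Killing horizon and one spin-0 horizon, both nondegenerate.

### E. Absence of other solutions

Take any asymptotically Lifshitz solution with a universal horizon, with $X>0$ for $r>r_u$. Since $D<0$ at $r_u$ and $D>0$ at large $r$, there is an outermost spin-0 horizon $r_s>r_u$.

Suppose that $\dot X=0$ at some $r>r_s$. Equation (9) gives $\dot p\le0$ there. Equality would require $\mathcal J=0$ and $\dot Y=pY$, and hence $U=-E_Y\le0$, which contradicts $\Lambda<0$. So (14) holds there, and this forbids the horizon at $r_s$. Therefore $\dot X>0$ for all $r>r_s$. Integrating Eq. (13) from $r_s$ then gives $P>0$.

The function $Y$ is not identically zero and satisfies $Y''-PY'-(1+bP)Y=0$. Perron's theorem [18] states that if the coefficients of such an equation converge, and the limiting characteristic roots are real and distinct, then $Y'/Y$ tends to one of those roots. Thus $\nu$ tends to a root of

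$$
(\nu-1)(\nu+z)=(z-1)(b-1). \tag{27}
$$

One root lies below $-z$ and is excluded by $w/N\to0$. The other, $\nu_\infty$, lies in $(1,b)$. By (25), $1<\nu<b$ for all $r>r_s$.

The horizon data are therefore those of Sec. V B, so (21) holds, and the solution never leaves the strip. Appendix A shows that only one $\nu_s$ has this property, which completes the proof.

The tuning of $\lambda$ in Ref. [12] amounts to making $2(\nu_\infty+z)/(z+1)$ an integer. It plays no role in existence or regularity.

## VI. Flat and de Sitter asymptotics

We return to the full range (2). Assume that $p\to p_\infty>0$ and $\dot p=O(r^{-\epsilon})$ as $r\to\infty$, for some $\epsilon>0$. The solution is asymptotically flat, possibly with a deficit angle, if $N^2-w^2$ tends to a positive constant. It is asymptotically dS if $(N^2-w^2)/r^2$ tends to a negative constant. No condition is placed on the aether.

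Equations (6) are then exponentially small perturbations of $\ddot X=0$ and $\ddot Y=p_\infty^2Y$. Their solutions and first derivatives are asymptotic to the unperturbed ones [18]. Thus $X=c+d\tau+o(1)$ and $\dot X\to d$, while $Y$ vanishes or is asymptotic to a multiple of $r^{\pm1}$, with $\nu\to\mp1$.

### A. Asymptotically flat solutions

*No asymptotically flat solution has a spin-0 or universal horizon. Solutions with a Killing horizon exist if and only if $\xi>1$ and $\eta<\eta_c$, where*

$$
\eta_c=\begin{cases}\dfrac{(\xi-1)(2\lambda-1-\xi)}{\lambda-1}, & 1<\xi\le2-1/\lambda,\\[3mm]\dfrac{\xi^2(\lambda-1)}{2\lambda-1}, & \xi\ge2-1/\lambda .\end{cases}\tag{28}
$$

Flatness forces $Y=O(r^{-1})$, $d=0$ and $c\ne0$, and we take $c>0$. The first of Eqs. (7) then gives $\Lambda=0$. If $Y\equiv0$ and $\mathcal J=0$, the solution is a flat cone.

Otherwise $E_X=E_Y+U<0$ at large $r$, so $-a<\mu<0$ there. Since $D^2\dot p\to0$, Eq. (13) gives $\dot p<0$. Hence (14) holds everywhere, which proves the first statement.

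For the second statement we find the largest possible value of $v^2$. Define

$$
s_1=\frac{S_1}{pX^2}=a\mu+v^2(b\nu-1),\qquad s_2=\frac{S_2}{pX^2}=\mu+a-v^2(b-\nu). \tag{29}
$$

If $v\neq0$, the conditions $s_1=U/h^2=0$ give $\mu^2=v^2(\nu^2-1)$. Their solution is

$$
\mu=-\frac{a(\nu^2-1)}{b\nu-1},\qquad v^2=\frac{a^2(\nu^2-1)}{(b\nu-1)^2},\qquad s_2=-\frac{a(b-\nu)\,q(\nu)}{(b\nu-1)^2}, \tag{30}
$$

where $q(\nu)=(a-b)\nu^2+\nu-a$.

Let $\nu_m$ be the first zero of $(b-\nu)q$ above $1$. For $a\le b$ it equals $b$, and for $a>b$ it is the root of $q$ in $(1,b)$. On $(1,\nu_m)$ we have $q<0$, and $v^2$ in Eq. (30) increases from $0$ to a value $v_m^2$.

Every asymptotically flat solution has $v^2<v_m^2$. For $a\le b$ this is just $D>0$. For $a>b$, note that $\dot S_1=-\dot S_2=\mathcal J^2/(2r^2)$, while $S_1\to0$ and $S_2\to ap_\infty c^2$. Hence $s_1\le0<s_2$.

Suppose that $v^2=v_m^2$ somewhere. At the outermost such radius, $\mu+\nu\ge0$. Both $s_1$ and $s_2$ vanish at $(\mu,\nu,v)=(-\nu_m,\nu_m,v_m)$, so $\hat\mu=\mu+\nu_m$ and $\hat\nu=\nu-\nu_m$ obey

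$$
a\hat\mu+bv_m^2\hat\nu\le0,\qquad\hat\mu+v_m^2\hat\nu>0,\qquad\hat\mu+\hat\nu\ge0 .
$$

The first two inequalities give $\hat\nu>0$, because $a>b$. The first and third give $\hat\nu\le0$, because $v_m^2=a\nu_m/(b\nu_m-1)>a/b$. This is a contradiction.

The bound is sharp. For $\mathcal J=0$, take $v$ from Eq. (30) and set, for $1<\nu<\nu_m$ and a constant $C>0$,

$$
\frac{d\ln r}{d\nu}=\frac{b-\nu}{(\nu^2-1)q},\qquad\frac{d\ln X}{d\nu}=-\frac{a(b-\nu)}{(b\nu-1)q},\qquad pX^2=-\frac{C(b\nu-1)^2}{(b-\nu)q}. \tag{31}
$$

These elementary quadratures give $Y'=-\nu Y$, $S_1=0$, $S_2=aC$ and $\mathcal U=0$. To verify Eqs. (6), let $\mathcal E_X=\ddot X+a\dot pX$ and $\mathcal E_Y=\ddot Y-(p^2-b\dot p)Y$. We have the identities

$$
\dot S_2=X\mathcal E_X-Y\mathcal E_Y+\mathcal U,\qquad\tfrac12\dot{\mathcal U}=\dot X\mathcal E_X-\dot Y\mathcal E_Y+p\dot S_1 .
$$

They force $\mathcal E_X=\mathcal E_Y=0$, since $\mu+\nu=-q/(b\nu-1)\ne0$. As $\nu\to1$ we have $\nu-1\propto r^{-2}$, with $X$ and $p$ analytic in $\nu$. So (31) is an exact, asymptotically flat solution on which $v^2$ takes every value in $(0,v_m^2)$.

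A Killing horizon lies at $v^2=(\lambda-1)/\eta$. Black holes therefore exist exactly when

$$
\eta\,v_m^2>\lambda-1 . \tag{32}
$$

For $a\le b$ this reads $c_s>1$. For $a>b$ it reads $(\lambda-\xi)\nu_m<\lambda-1$. There are two cases.

- If $\xi\ge2-1/\lambda$, both inequalities hold whenever $a>b$. The criterion is then $c_s>1$ for all $a$.
- If $\xi<2-1/\lambda$, then $a\le b$ implies $c_s<1$. The criterion is $\nu_m<\nu_c$, where $\nu_c=(\lambda-1)/(\lambda-\xi)<b$. Equivalently, $\xi>1$ and $q(\nu_c)>0$.

Written in terms of $\eta$, these conditions are Eq. (28). As $\eta\to0$ they reduce to the condition $\xi>1$ of Ref. [7].

### B. Asymptotically de Sitter solutions

*If $\xi>1$ and $\eta<\eta_c$, then for every $\Lambda>0$ there are asymptotically dS black holes, both rotating and nonrotating.* They have a regular spin-0 horizon and a region $N^2>w^2$ bounded by two Killing horizons. The proof is in Appendix B.

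*For all couplings (2), $D\le0$ everywhere outside the outermost universal horizon of an asymptotically dS solution.* That horizon is thus cosmological: the scalar has no static region between it and infinity. If $c_s\ge1$, neither has light. This tendency was observed in examples with $\eta=0$ in Ref. [7].

To prove this, take $X>0$ outside the outermost universal horizon. If $\dot X+apX\le0$ anywhere in that region, this quantity decreases from then on, because its derivative is $ap\dot X<0$. Then $\dot X$ stays below a negative constant and $X$ has another zero, which is impossible. Hence $\dot X>-apX$, and $E_X$ has the sign of $\dot X$.

Now $D<0$ both at the horizon and near infinity. If $D>0$ somewhere, it is positive between two of its zeros. By Eq. (13), $\dot X$ vanishes at some point between them, and Eq. (9) gives $\dot p\le0$ there.

If $\dot p<0$, then (14) excludes the inner zero. If $\dot p=0$, then $\mathcal J=0$ and $\dot Y=pY$. By uniqueness for Eqs. (6) and (9), $X$ and $p$ are then constant and $Y\propto r$, which again excludes the inner zero.

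## VII. Conclusions

The rotating BTZ black hole has a counterpart for all $\lambda>1$ and $0<\eta<\xi$. It is asymptotically Lifshitz, is regular at its Killing, spin-0 and universal horizons, and is uniquely fixed by $(r_s,\mathcal J)$ subject to the bound (21). The flat black holes anticipated in Ref. [7] exist exactly for $\xi>1$ and $\eta<\eta_c$. They trap light, but neither the scalar nor instantaneous signals.

These results concern the infrared theory in the range (2), with $r$ monotonic. We have not obtained the Lifshitz solutions in closed form or followed them far inside the universal horizon. For dS black holes we have shown that $\eta<\eta_c$ is sufficient, but not that it is necessary. The stability and thermodynamics of the rotating family remain open.

## Appendix A: Uniqueness

Fix $r_s$ and $\mathcal J$, and consider the solutions of Sec. V B on intervals where $0\le\nu\le b$, so that (24) applies. Define

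$$
g=pY,\qquad\Pi=\dot X+apX=h(\mu+a),\qquad\Phi=\dot Y+bpY=g(b-\nu).
$$

Like $h$, these do not depend on the normalization of $T$. Equations (6) give

$$
\Pi'=a(\Pi-ah),\qquad\Phi'=b\Phi-(b^2-1)g=g(1-b\nu),\qquad\Phi''=\Phi+(b^2-1)gP. \tag{A1}
$$

With $\Delta=a^2h^2-(b^2-1)g^2=a^2h^2(1-\theta)$, Eqs. (7) read

$$
\Delta=\Pi^2-\Phi^2-U,\qquad P\Delta=W-M. \tag{A2}
$$

Let $\delta=-\partial/\partial\nu_s$ at fixed $r$, and put $y=\delta\Phi$. We first show that $y>0$ and $y'>0$.

Varying the second of Eqs. (A1) and the first of Eqs. (A2) gives

$$
(b^2-1)\,\delta g=by-y',\qquad a^2h\,\delta h=\Pi\,\delta\Pi+g(\nu y-y').
$$

It follows that $\delta\Pi'=-\mu\,\delta\Pi+v(y'-\nu y)$, or

$$
(X\delta\Pi-Yy)'=0. \tag{A3}
$$

Inserting $\dot X=\Pi-ah$ and $\dot Y=\Phi-bg$ in $M$, we find

$$
\delta M=-2h\mu^2\delta\Pi+2g\left[(\mu+\nu)y'-(1+\mu\nu)y\right].
$$

Since $\delta\Delta=2\Pi\,\delta\Pi-2\Phi y$, the second of Eqs. (A2) yields

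$$
-\Delta\,\delta P=2h\mu'\delta\Pi+2g\left\{(\mu+\nu)y'-[1+bP+\nu(\mu-P)]\,y\right\}.
$$

The variation of the last of Eqs. (A1), multiplied by $1-\theta$, is therefore

$$
p\left[\frac{(1-\theta)y'}{p}\right]'=\Gamma y-2\theta\mu'\,\frac{X\delta\Pi}{Y},\qquad\Gamma=(1+\theta)(1+bP)+2\theta\nu(\mu-P)>0. \tag{A4}
$$

At the horizon, $\Phi_s=v_sh_s(b-\nu_s)$, where $v_s$ is fixed and $h_s$ decreases with $\nu_s$. Hence $y_s>0$. Since $\Delta=0$ there for every $\nu_s$, we also have $\delta\Pi_s=\Phi_sy_s/\Pi_s\ge0$. As $\mu'<0$, Eq. (A4) at $\theta=1$ gives $y'_s>0$.

As long as $y\ge y_s$, Eq. (A3) implies $X\delta\Pi\ge-y_s(Y_s-Y)$. The right side of Eq. (A4) is then at least $y_s(\Gamma+2\mu'f)$, where

$$
f=\theta\left(\frac{Y_s}{Y}-1\right)\ge0,\qquad f'=\theta\nu-(2\mu+\nu)f .
$$

The negative term $2\mu'f$ can be absorbed into a total derivative:

$$
p\left[\frac{(1-\theta)y'-2y_s\mu f}{p}\right]'\ge y_s\left[(1+\theta)(1+bP)-2\theta\nu P+2\mu f(2\mu+\nu-P)\right]>0. \tag{A5}
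$$

Positivity follows from $\theta\le1$, $0\le\nu\le b$ and $0<P<\mu$. The bracket on the left vanishes at the horizon, so it is positive outside. Hence $y'$ has no first zero, and $y>0$, $y'>0$ throughout.

Now suppose that two values $\nu_s^{(1)}<\nu_s^{(2)}$ both give solutions that stay in $1<\nu<b$ forever. Consider all solutions with $\nu_s\in[\nu_s^{(1)},\nu_s^{(2)}]$. Near the horizon they all satisfy $0<\nu<b$. For as long as they all do, $\Phi$ and $\Phi'$ are decreasing functions of $\nu_s$, so

$$
\Phi\ge\Phi^{(2)}>0,\qquad\Phi'\le\Phi^{(1)\prime}<0 .
$$

By Eqs. (A1), these inequalities say that $1/b<\nu<b$. The interval of parameters is compact, so there is no first radius at which one of the solutions reaches $\nu=0$ or $\nu=b$.

The comparison therefore holds for all $r$, and $\Phi^{(1)}-\Phi^{(2)}$ is positive and increasing. But $\Phi=pY(b-\nu)$ tends to zero on both solutions. This contradiction proves uniqueness.

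## Appendix B: De Sitter black holes

Let $\Lambda>0$ and assume (32). De Sitter space is the solution with $\mathcal J=\mu=P=0$, $\nu=-1$ and $v\propto r$. It has a spin-0 horizon with $\mu_s+\nu_s=-1$, so Sec. IV B applies.

Keep $r_s$ fixed and set $\nu_s=-1+\varepsilon$. For small $\varepsilon$ and $\mathcal J$, the implicit function theorem determines $\mu_s$ and $h_s$ from Eq. (18) and the first of Eqs. (17). The resulting solution is close to dS space on any given compact interval of $\sigma$.

### 1. Large radii

Define

$$
e_1=\frac XY,\qquad e_2=\frac{\dot X}{pY},\qquad e_3=1+\nu,\qquad e_4=\frac{\mathcal J}{rpY}.
$$

Equations (6) and (9) give the closed system

$$
\begin{gathered}
e_1'=e_2+\nu e_1,\qquad e_2'=aPe_1+(P+\nu)e_2,\\
e_3'=(\nu-1)e_3-P(b-\nu),\qquad e_4'=(P+\nu-1)e_4,\\
(a^2e_1^2-b^2+1)P=2ae_1e_2-(a-1)e_2^2+(b-1)e_3^2+e_4^2 .
\end{gathered}
$$

The origin is a sink with eigenvalues $-1,-1,-2,-2$, and dS space tends to it. All nearby solutions therefore tend to it, as a negative power of $r$. For these solutions, $p$ and $Y/r$ have positive limits, $\dot p$ decays as a power of $r$, and $X/Y\to0$. They are asymptotically dS.

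### 2. Small radii

Take $\mathcal J=0$ and $\varepsilon>0$ small. Then $\mu_s$ is small and negative, and $P_s>0$ by Eq. (19). Thus (14) holds just inside $r_s$, and hence at all smaller radii. By (25), $-1<\nu<b$ there. Closeness to dS space provides a radius $r_1<r_s$ at which $w^2<N^2$.

Suppose that $w^2\le N^2$ for all $r<r_1$. Then $v^2\le(\lambda-1)/\eta<v_m^2$, and $\theta$ stays away from $1$. By Eq. (18), $P$ is bounded, so the solution continues to $\sigma\to-\infty$.

In this limit $pX^2\to\infty$. Otherwise $p$ and $X$, which increase inward, would both be bounded. Since $|\dot X|$ also increases inward, $|\mu|=|\dot X|/(pX)$ would stay away from zero, making $X$ unbounded.

On the other hand, $S_1$ and $S_2$ are bounded, since $S_1'=S_2'=-2\xi\Lambda r^2/p$. Every limit point of $(\mu,\nu,v)$ therefore satisfies $s_1=s_2=U/h^2=0$. Equation (29) excludes $v=0$. Equation (30) then gives $\nu=\nu_m$ or $\nu=b$, so $v^2\ge v_m^2$. This is a contradiction.

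Hence $w^2>N^2$ at some $r_0<r_1$. There is a Killing horizon between $r_0$ and $r_1$, and another between $r_1$ and infinity. The strict inequalities at $r_0$ and $r_1$, and convergence to the sink, persist for small $\mathcal J\neq0$.

## References

[1] M. Bañados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. **69**, 1849 (1992).

[2] P. Hořava, Phys. Rev. D **79**, 084008 (2009).

[3] D. Blas, O. Pujolàs and S. Sibiryakov, Phys. Rev. Lett. **104**, 181302 (2010).

[4] T. P. Sotiriou, M. Visser and S. Weinfurtner, Phys. Rev. D **83**, 124021 (2011).

[5] E. Barausse, T. Jacobson and T. P. Sotiriou, Phys. Rev. D **83**, 124043 (2011).

[6] D. Blas and S. Sibiryakov, Phys. Rev. D **84**, 124043 (2011).

[7] T. P. Sotiriou, I. Vega and D. Vernieri, "Rotating black holes in three-dimensional Hořava gravity," arXiv:1405.3715.

[8] T. Griffin, P. Hořava and C. M. Melby-Thompson, Phys. Rev. Lett. **110**, 081602 (2013).

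[9] F.-W. Shu, K. Lin, A. Wang and Q. Wu, JHEP **04** (2014) 056, arXiv:1403.0946.

[10] J. Bellorín, C. Bórquez and B. Droguett, "Exact analytic solutions in 2+1 Hořava gravity with cosmological constant," arXiv:2504.16895.

[11] S. Basu, J. Bhattacharyya, D. Mattingly and M. Roberson, Phys. Rev. D **93**, 064072 (2016), arXiv:1601.03274.

[12] J. Cheyne and D. Mattingly, "Energy-entropy relation for asymptotically Lifshitz spacetimes with universal horizons," arXiv:2102.01879.

[13] S. Janiszewski, JHEP **01** (2015) 018, arXiv:1401.1463.

[14] C. Eling, "New asymptotically Lifshitz black holes in Hořava gravity," arXiv:1610.05967.

[15] C. Eling and T. Jacobson, Class. Quantum Grav. **23**, 5643 (2006).

[16] T. Jacobson, Phys. Rev. D **81**, 101502 (2010).

[17] P. Breitenlohner, P. Forgács and D. Maison, Commun. Math. Phys. **163**, 141 (1994).

[18] P. Hartman, *Ordinary Differential Equations* (Wiley, New York, 1964), Chaps. X and XI.
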